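\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Zero counts of harmonic maps of slow growth]{Zero counts of harmonic maps of arbitrarily slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions of $r$ can count the zeros of a harmonic map $h:\R^2\to\R^2$ in the ball of radius $r$ under every superpolynomial bound on the growth of $h$. They are exactly the counting functions with bounded jumps. If all zeros are required to be regular, a sequence of positive integers can be prescribed in this way as the numbers of zeros in dyadic annuli if and only if it is unbounded. In particular, the bound $e^{r^{1+\varepsilon}}$ in Stojisavljevi\'c's harmonic version of the Cornalba--Shiffman examples can be replaced by any superpolynomial function, and this is optimal.
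\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

Write $B_r$ for the closed ball of radius $r$ about the origin. For a map $h$ defined on $\R^2$, put $\mu(h,r)=\max_{B_r}|h|$ and let $\zeta(h,r)$ count the connected components of $h^{-1}(0)\cap B_r$. A map $h:\R^2\to\R^2$ is \textit{harmonic} if its two components are, and a zero of $h$ is \textit{regular} if $dh$ is invertible there.

Stojisavljevi\'c \cite{Sto} proved that for every $\varepsilon>0$ and every sequence $\{n_i\}_{i\geq1}$ of positive integers there is a harmonic map with $\mu(h,r)=O(e^{r^{1+\varepsilon}})$ which has at least $\sum_{i=1}^k n_i$ isolated zeros in $B_{2^k}$ for all $k\geq 1$. We replace the growth bound by the optimal one, and the lower bound on the number of zeros by an equality.

A \textit{gauge} is a continuous nondecreasing function $\phi:[0,\infty)\to(0,\infty)$ such that $\phi(r)/r^n\to\infty$ as $r\to\infty$, for every $n$. A \textit{counting function} is a nondecreasing right-continuous function $N:[0,\infty)\to\Z_{\geq0}$ with $N(0)\leq1$. If $h$ has only isolated zeros, then $\zeta(h,\cdot)$ is a counting function. Our main result is a converse.

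\begin{thrm}\label{Thm:Main}
For a counting function $N$ the following are equivalent.
\begin{itemize}
\item[(a)] For every gauge $\phi$ there is a harmonic map $h:\R^2\to\R^2$, all of whose zeros are isolated, such that
$$\mu(h,r)\leq\phi(r)\quad\text{and}\quad\zeta(h,r)=N(r)\quad\text{for all } r\geq0.$$
\item[(b)] The jumps of $N$ are bounded.
\end{itemize}
\end{thrm}

Condition (b) puts no restriction on the growth of $N$. For instance, every sequence $0\leq\rho_1<\rho_2<\ldots$ tending to infinity, however slowly, is the complete list of the moduli of the zeros of a harmonic map with $\mu(h,r)\leq\phi(r)$.

At the zeros which we construct for Theorem \ref{Thm:Main}, the differential has rank one. Regular zeros can be prescribed as well, but they are subject to an additional obstruction.

\begin{thrm}\label{Thm:Regular}
For a sequence $\{n_i\}_{i\geq1}$ of positive integers the following are equivalent.
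\begin{itemize}
\item[(a)] For every gauge $\phi$ there is a harmonic map $h:\R^2\to\R^2$, all of whose zeros are regular, such that $\mu(h,r)\leq\phi(r)$ for all $r\geq 0$ and
$$\zeta(h,2^k)=\sum_{i=1}^k n_i\quad\text{for all } k\geq1.$$
\item[(b)] The sequence $\{n_i\}$ is unbounded.
\end{itemize}
\end{thrm}

As a consequence, we find all growth bounds for which the theorem of \cite{Sto} is valid.

\begin{cor}\label{Coro:Optimal}
Let $\phi:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. The following statement holds if and only if $\phi$ is a gauge: for every sequence $\{n_i\}_{i\geq 1}$ of positive integers, some harmonic map $h:\R^2\to\R^2$ with $\mu(h,r)=O(\phi(r))$ has at least $\sum_{i=1}^k n_i$ isolated zeros in $B_{2^k}$ for all $k\geq1$.
\end{cor}

\begin{rem}
In both theorems, the implication (b)$\Rightarrow$(a) carries over to maps $\R^d\to\R^d$ with $d\geq3$: take a small multiple of $(h(x_1,x_2),x_3,\ldots,x_d)$. We claim the opposite implications only in the plane. Also, as explained in \cite[Section 3]{Sto}, $h$ extends to a holomorphic map $f:\C^2\to\C^2$ with $\mu(f,r)=O(\mu(h,2r))$, and regular zeros of $h$ are isolated zeros of $f$. Since $\phi(r/2)$ is a gauge whenever $\phi$ is, \cite[Corollary 1.2]{Sto} also holds with any gauge in place of $e^{r^{1+\varepsilon}}$.
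\end{rem}

\subsection{Context}

Jensen's formula bounds the number of zeros of an entire function of one variable in terms of its growth. The transcendental B\'ezout problem asked for such a bound for entire maps $\C^d\to\C^d$. Cornalba and Shiffman \cite{CS} showed that there is none, by constructing maps of order zero whose zero counts grow as fast as one wishes. Their maps satisfy $\log\mu(f,r)\asymp(\log r)^2$, see \cite{BPPSS}. The latter paper restores a B\'ezout-type bound by counting zeros coarsely, and outlines the same for harmonic maps. A local phenomenon of a similar kind was found by Koirala \cite{Koirala}: in dimension at least three, the frequency of a harmonic function does not control the Betti numbers of its zero set.

To our knowledge, the best previous result for harmonic maps of the plane is that of \cite{Sto}, where it is also observed that $e^{r^{1+\varepsilon}}$ may be replaced by any function which dominates all exponentials $e^{kr}$. The zeros in \cite{Sto} are placed on parallel lines contained in the zero set of one component of $h$. A nonzero harmonic function which vanishes on two parallel lines is periodic and grows at least exponentially, so this method cannot reach order less than one. The maps obtained there also vanish on a whole line.

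From \cite{CS} and \cite{Sto} we take the idea of keeping an infinite supply of curves of zeros, and breaking them into points one at a time by ever smaller perturbations. We obtain the curves from an infinite composition of quadratic polynomials. Such compositions are familiar from the theory of Poincar\'e functions, and their convergence is studied in \cite{Kojima}. The obstruction in Theorem \ref{Thm:Regular} uses a polynomial version of a theorem of Pakovich and Shparlinski \cite{PS} on common level curves, and a weak form of Hayman's minimum modulus theorem \cite{Hayman}. We include proofs of both.

\section{Proof of Theorem \ref{Thm:Main}}

\subsection{Sketch of the proof}

Identify $\R^2$ with $\C$. We first construct entire functions $F_0,F_1,\ldots$ and real numbers $c_k$ with
$$F_{k-1}=F_k^2+c_k,$$
such that every polynomial in $F_k$ is $O(\phi)$ and the sets $F_k^{-1}(\R)$ escape to infinity. This is Lemma \ref{Lem:Tower}. The map $h$ will be the limit of maps
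$$h_k=(\im P_k(F_k),\,\im Q_k(F_k)),$$
where $P_k,Q_k$ are polynomials with real coefficients.

In the variable $w=F_k$, the map $h_{k-1}$ vanishes on both coordinate axes, whereas $h_k$ is forced to vanish only on the real one. In passing from $h_{k-1}$ to $h_k$ we can therefore break the imaginary axis into finitely many zeros, including any points we choose (Lemma \ref{Lem:Axis}).

Two things stand in the way of an exact count. First, a perturbation of high degree may bring in new zeros from infinity. Lemma \ref{Lem:Perturbation} prevents this. Second, zeros come in conjugate pairs and $w\mapsto w^2+c_k$ is two-to-one, so every zero has unwanted copies. For this reason we create only double zeros, whose copies can be removed by arbitrarily small perturbations (Lemma \ref{Lem:Folds}). The induction is carried out in Proposition \ref{prop:zeros}. The necessity of bounded jumps follows from Jensen's formula.

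\subsection{A detailed proof}

Fix a gauge $\phi$ and put $\|f\|_\phi=\sup_{r\geq0}\mu(f,r)/\phi(r)$. Convergence in this norm implies locally uniform convergence. Given entire functions $F_k$, we write
$$\cE_k(z)=F_k^{-1}\big(\{F_k(z),\overline{F_k(z)}\}\big).$$
The sets $\mathcal R_k$ and property (4) in the next lemma are needed only in Section \ref{Sec:Regular}.

\begin{lem}\label{Lem:Tower}
Let $\mathcal R_1,\mathcal R_2,\ldots$ be unbounded subsets of $(0,\infty)$. There exist entire functions $\{F_k\}_{k\geq0}$, real numbers $\{c_k\}_{k\geq1}$ and radii $r_k\in\mathcal R_k$ with $r_{k+1}\geq2r_k$, such that:
\begin{itemize}
\item[(1)] $F_{k-1}=F_k^2+c_k$ for all $k\geq1$, and $F_1(0)\in\ii\R_{>0}$.
\item[(2)] $\|P(F_k(\lambda z))\|_\phi<\infty$ for all $k$, all $\lambda>0$ and all polynomials $P$.
\item[(3)] Given $R$, for all large $k$ the function $F_k$ is injective on $B_R$ and $\im F_k>0$ on $B_R$.
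\item[(4)] Let $\cA_l=\{0.7r_l<|z|<0.8r_l\}$. Given $R$, for all large $k$ we have $R<0.7r_k$, and for every $z\in B_R$ the set $\cE_k(z)$ consists of $z$ and of exactly $2^{l-k}$ points in $\cA_l$ for each $l\geq k$.
\end{itemize}
\end{lem}

\begin{proof}
For $m\geq1$ choose $0<\delta_m\leq1/m!$ such that $(\delta_m(1+mr)^m)^n\leq\phi(r)$ for all $r\geq0$ and $1\leq n\leq m$. Then $\psi(r)=\max_m\delta_m(1+r)^m$ is a gauge, and
\begin{equation}\label{eq:psi}
\psi(\lambda r)^n=O(\phi(r))\quad\text{for all } \lambda>0,\ n\geq1.
\end{equation}

Put $\alpha_0=0$, $\omega_0=1$ and $r_0=100$. We choose the $c_k$ inductively. For $c_k>|\alpha_{k-1}|$, let $\alpha_k$ be the square root of $\alpha_{k-1}-c_k$ in the upper half-plane. It satisfies $\im\alpha_k\geq|\alpha_k|/2$. Set
$$\omega_k=\frac{\omega_{k-1}}{2\alpha_k},\qquad \epsilon_k=\frac{\omega_k}{2\alpha_k},\qquad r_k=\frac{4}{3|\epsilon_k|},\qquad g_k(z)=z+\epsilon_kz^2,$$
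and let $G_{j,k}=g_{j+1}\circ\cdots\circ g_k$, with $G_{k,k}(z)=z$. As $c_k\to\infty$, the numbers $|\alpha_k|$ and $r_k$ tend to infinity continuously, and $G_{j,k}=G_{j,k-1}\circ g_k$ tends to $G_{j,k-1}$ in a finite-dimensional space of polynomials. Hence we can fix $c_k$ so that
$$r_k\in\mathcal R_k,\qquad r_k\geq2r_{k-1},\qquad 3|\alpha_{k-1}|<|\alpha_k|^2/100,$$
and so that for $0\leq j<k$ the difference $|G_{j,k}(z)-G_{j,k-1}(z)|$ is at most $2^{-k}\psi(|z|)$ on $\C$ and at most $2^{-k}$ on $B_{r_j}$.

The limits $G_j=\lim_{k\to\infty}G_{j,k}$ are entire, $G_{k-1}=g_k\circ G_k$, and
\begin{equation}\label{eq:G}
|G_k(z)-z|\leq2^{-k}\psi(|z|)\ \text{ on }\C,\qquad |G_k(z)-z|\leq1\ \text{ on }B_{r_k}.
\end{equation}
Define $F_k=\alpha_k+\omega_kG_k$. Then $F_1(0)=\ii\sqrt{c_1}$ and
$$F_k^2+c_k=\alpha_{k-1}+\omega_{k-1}(G_k+\epsilon_kG_k^2)=F_{k-1},$$
which is (1). Property (2) follows from \eqref{eq:psi} and \eqref{eq:G}. The disc $V_k=\{|w-\alpha_k|<|\alpha_k|/10\}$ lies in the upper half-plane. Since $G_k(z)\to z$ and $F_k/\alpha_k=1+2\epsilon_kG_k\to1$ locally uniformly, for large $k$ the function $F_k$ maps $B_R$ injectively into $V_k$. This gives (3).

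To prove (4), note that $|w^2+c_k|\leq2|\alpha_{k-1}|$ implies $|w-\alpha_k||w+\alpha_k|\leq3|\alpha_{k-1}|$, and hence $w\in V_k\cup(-V_k)$. Let $z\in B_R$ and let $k$ be large, so that $|F_{k-1}|\leq 2|\alpha_{k-1}|$ on $B_R$. Then $T_k=\{F_k(z),\overline{F_k(z)}\}$ has one point in each of the discs $\pm V_k$. For $l>k$ put $T_l=\{w: w^2+c_l\in T_{l-1}\}$. By induction $T_l$ consists of $2^{l-k}$ points in each of $\pm V_l$, and $\cE_k(z)=F_l^{-1}(T_l)$.

The equation $F_l=w$ is equivalent to $G_l=\xi$, where $\xi=(w/\alpha_l-1)/(2\epsilon_l)$. We have $|\xi|<0.04r_l$ if $w\in V_l$, and $0.71r_l<|\xi|<0.79r_l$ if $w\in-V_l$. By \eqref{eq:G} and Rouch\'e's theorem, in both cases there is exactly one solution in $B_{r_l}$, and it lies within distance $1\leq r_l/100$ of $\xi$. Thus, for each $l\geq k$, the set $\cE_k(z)\cap B_{r_l}$ has $2^{l-k+1}$ points, exactly $2^{l-k}$ of which are in $\cA_l$. The disjoint annuli $\cA_k,\ldots,\cA_l$ account for all but one of these $2^{l-k+1}$ points, and the remaining one is $z$.
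\end{proof}

In the rest of this section, $\{F_k\}$ is any sequence satisfying (1)--(3). By (1), if $F_k(z)$ is real then so is $F_j(z)$ for $j\leq k$. Similarly, $\cE_k(z)\subset\cE_j(z)$ for $j\leq k$. We will place zeros on the sets
$$\Gamma_k=F_k^{-1}(\ii\R_{>0}),\qquad k\geq1.$$
For $z\in\Gamma_k$, the number $F_j(z)$ is real exactly when $j<k$. In particular, the $\Gamma_k$ are pairwise disjoint. Note also that $0\in\Gamma_1$.

\begin{lem}\label{Lem:Curves}
If $F_k(z)\notin\R$, then $F_k'(z)\neq0$. Each $\Gamma_k$ is a nonempty smooth one-dimensional manifold, and if it meets $B_\rho$ then it meets the circle $\{|z|=\rho\}$.
\end{lem}

\begin{proof}
If $F_k(z)\notin\R$, then $F_l(z)\neq0$ for $l>k$. So $F_k'(z)=F_n'(z)\prod_{l=k+1}^n2F_l(z)$ is nonzero, as we see by taking $n$ large and using (3). Hence $\Gamma_k$ is smooth. It is nonempty because a nonconstant entire function cannot omit a ray. If $\Gamma_k$ meets $B_\rho$, let $y>0$ be the largest number with $\ii y\in F_k(B_\rho)$. Since $F_k$ is open, the value $\ii y$ is attained on the boundary of $B_\rho$.
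\end{proof}

We now turn to polynomials. For $P\in\R[w]$ and $w=x+\ii y$, put
$$[P](w)=\frac{\im P(w)}{y}.$$
This is a real polynomial in $x,y$, which is even in $y$ and equals $P'$ on the real axis. For a pair $\gamma=(P,Q)\in\R[w]^2$ let
$$\Sigma(\gamma)=\{w\in\C:[P](w)=[Q](w)=0\}.$$
The zero set of the harmonic map $\im\gamma=(\im P,\im Q)$ is $\R\cup\Sigma(\gamma)$.

A zero $a$ of a smooth map $H:\R^2\to\R^2$ is a \textit{fold} if $dH(a)$ has rank one and $d^2H(a)(e,e)$ is not in the image of $dH(a)$, where $e$ spans $\ker dH(a)$. This depends only on the 2-jet of $H$ at $a$. It is invariant under changes of coordinates in the source and linear changes in the target. If one component of $H$ has nonzero gradient at $a$, then $a$ is a fold exactly when the other component has a double zero (of order exactly two) along the zero curve of the first. In that case $\ker dH(a)$ is tangent to this curve. Near a fold or a regular zero we have $|H(w)|\geq \kappa|w-a|^2$ for some $\kappa>0$.

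We call $\gamma$ \textit{admissible} if $\Sigma(\gamma)$ is a finite subset of $\C\setminus\R$ which consists of regular zeros and folds of $\im\gamma$. All our perturbations have the form described in the next lemma.

\begin{lem}\label{Lem:Perturbation}
Let $P,Q,q\in\R[w]$, with $P$ nonconstant. Let $A$ be a finite set of nonreal regular zeros and folds of $\im(P,Q)$, at which $q$ vanishes to order at least three. Let $C\subset\{[P]=0\}$ be a real algebraic set on which $[Q]$ has finitely many zeros. Then there is $S\in\R[w]$, nonnegative on $\R$, such that the polynomials
$$Q_t=(1+t\,S\circ P)\,Q+t^2q,\qquad 0<t\leq1,$$
have the following properties.
\begin{itemize}
\item[(i)] On $\{[P]=0\}$ we have $S\circ P\geq0$ and $[Q_t]=(1+t\,S\circ P)[Q]+t^2[q]$.
\item[(ii)] At each $a\in A$, the polynomials $Q_t$ and $Q$ have the same 2-jet, and $a$ is the only point of $\Sigma(P,Q_t)$ in a neighbourhood of $a$ which does not depend on $t$.
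\item[(iii)] If $U$ is an open set containing the zeros of $[Q]$ on $C$, then for small $t$ the function $[Q_t]$ has no zeros on $C\setminus U$.
\end{itemize}
\end{lem}

\begin{proof}
A continuous semialgebraic function on a closed semialgebraic subset of the plane is $O((1+|w|^2)^n)$ for some $n$, see \cite[Proposition 2.6.2]{BCR}. Apply this to $[q]/[Q]$ on $C\cap\{|w|\geq R\}$, with $R$ large. As $P$ is real on $\{[P]=0\}$, the polynomial
$$S(w)=w^{2n+2}\prod_{a\in A}(w-P(a))^4$$
is real and nonnegative on $\R$. The identity in (i) holds at nonreal points because $S\circ P$ is real there, and at real points because $P'=0$ there.

Both $S\circ P$ and $q$ vanish to order at least three at $a\in A$, so the 2-jet is preserved. On $\{[P]=0\}$ near $a$ we have $|[Q]|\geq \kappa|w-a|^2$ and $[q]=O(|w-a|^3)$. Together with (i), this gives (ii).

After enlarging $R$, we have $|[q]/[Q]|\leq S\circ P$ on $C\setminus B_R$. By (i), $[Q_t]/[Q]\geq1$ on this set. On the compact set $(C\cap B_R)\setminus U$, the functions $[Q_t]$ converge uniformly to $[Q]$, which has no zeros there. This proves (iii).
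\end{proof}

In the next two lemmas, ``arbitrarily close'' refers to any given norm on $\R[w]^2$.

\begin{lem}\label{Lem:Axis}
Let $\gamma$ be admissible, let $p(w)=w^2+c$ with $c\in\R$, and let $Y=-Y$ be a finite subset of $\ii\R\setminus\{0\}$. Put $A=p^{-1}(\Sigma(\gamma))$. Arbitrarily close to $\gamma\circ p$ there is an admissible pair $\tilde\gamma$ such that:
\begin{itemize}
\item $\tilde\gamma$ and $\gamma\circ p$ have the same 2-jets at the points of $A$;
\item $\Sigma(\tilde\gamma)\setminus A$ consists of folds and contains $Y$;
\item at the points of $Y$, the kernel of $d(\im\tilde\gamma)$ is tangent to $\ii\R$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\gamma=(P_0,Q_0)$. By admissibility, $P_0'$ and $Q_0'$ have no common real zero. So, for $s\in\R$, every real zero of $P_0'+sQ_0'$ solves $P_0'/Q_0'=-s$. For all but finitely many $s$, these zeros are simple and lie outside $p(Y)\cup\{c\}$. The statement is invariant under real linear changes in the target, so we may assume that $P_0'$ itself has this property.

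Let $P=P_0\circ p$ and $Q=Q_0\circ p$. Then
$$[P]=2x\cdot[P_0]\circ p,\qquad [Q]=2x\cdot[Q_0]\circ p.$$
Thus $\{[P]=0\}=\ii\R\cup C$, where $C=\{[P_0]\circ p=0\}$. The set
$$D=C\cap\ii\R=\{\ii y:P_0'(c-y^2)=0\}$$
is finite and disjoint from $Y\cup\{0\}$. The zeros of $[Q]$ on $C$ are the points of $A\cup D$. The set $A$ misses both axes and consists of regular zeros and folds of $\im(P,Q)$. Define real polynomials
$$T(w)=P_0'(w)\prod_{b\in p(Y)}(w-b)^2\prod_{\sigma\in\Sigma(\gamma)}(w-\sigma)^3,\qquad q(w)=w\,T(p(w)),$$
and let $Q_t$ be given by Lemma \ref{Lem:Perturbation}. We claim that $\tilde\gamma=(P,Q_t)$ is as required for small $t$.

By (i), on the imaginary axis we have $[Q_t](\ii y)=t^2T(c-y^2)$. This function has double zeros at the points of $Y$, simple zeros at the points of $D$, and no other zeros. At a point of $Y$ we have $P'\neq0$, and the zero curve of $\im P$ is the imaginary axis. So this point is a fold with the required kernel.

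Next let $a\in D$. The derivative of $[P_0]\circ p$ along $\ii\R$ is nonzero at $a$. Hence near $a$ the set $C$ is a smooth arc transverse to $\ii\R$, and $x$ is a coordinate on it. Since $[Q_0](p(a))=Q_0'(p(a))\neq0$, the restriction of $[Q]$ to $C$ has a simple zero at $a$. For small $t$, the derivative of $[Q_t]$ along $C$ therefore does not vanish on a fixed arc about $a$. As $[Q_t](a)=0$, the point $a$ is the only zero on this arc. Moreover, the zero curve of $\im Q_t$ is smooth at $a$ and transverse to both $C$ and $\ii\R$. So $\im P=2xy\cdot[P_0]\circ p$ has a double zero along it, and $a$ is a fold.

By (ii) and (iii), we conclude that $\Sigma(\tilde\gamma)=A\cup Y\cup D$ for small $t$, and that the 2-jets on $A$ are unchanged. Finally, $\tilde\gamma\to\gamma\circ p$ in every norm as $t\to0$.
\end{proof}

\begin{lem}\label{Lem:Folds}
Let $\gamma$ be admissible, let $a\in\Sigma(\gamma)$ be a fold, and put $A=\Sigma(\gamma)\setminus\{a,\bar a\}$. Arbitrarily close to $\gamma$ there is an admissible pair $\tilde\gamma$ with the same 2-jets as $\gamma$ on $A$, which satisfies whichever of the following we choose.
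\begin{itemize}
\item \emph{Removal:} $\Sigma(\tilde\gamma)=A$.
\item \emph{Splitting:} $\Sigma(\tilde\gamma)\setminus A$ consists of two regular zeros $a^+,a^-$ and their conjugates. The points $a^\pm$ are arbitrarily close to $a$, and they lie on opposite sides of $a$ on a fixed smooth arc tangent to $\ker d(\im\gamma)(a)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\gamma=(P,Q)$. Exchanging $P$ and $Q$ if necessary, we have $P'(a)\neq0$. Then $C=\{[P]=0\}$ is a smooth arc near $a$, along which $[Q]$ has a double zero at $a$. Changing the sign of $Q$ if necessary, we may assume that this zero is a local minimum. By Hermite interpolation with conjugation-symmetric data, there is $q\in\R[w]$ which vanishes to order at least three on $A$ and has $[q](a)=\pm1$, with the sign of our choice. Let $\tilde\gamma=(P,Q_t)$ be given by Lemma \ref{Lem:Perturbation}, with $t$ small.

By (ii), (iii) and the symmetry under conjugation, it remains to examine $[Q_t]$ on a short fixed arc of $C$ about $a$. If $[q](a)=1$, then $[Q_t]>0$ on this arc by (i). Suppose that $[q](a)=-1$. Since $[Q_t]\to[Q]$ in $C^2$ on the arc, for small $t$ the function $[Q_t]$ is strictly convex in arc length, negative at $a$ and positive at the endpoints. So it has exactly two zeros, which are simple and lie on opposite sides of $a$. They tend to $a$ as $t\to0$.
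\end{proof}

The following proposition contains the induction for both theorems.

\begin{prop}\label{prop:zeros}
Let $\{z_i\}$ be a finite or countable family of distinct points with $z_i\in\Gamma_{b_i}$, where each integer occurs only finitely often among the $b_i$.
\begin{itemize}
\item[(A)] There is a harmonic map $h$ with $\|h\|_\phi\leq1$ whose zeros are exactly the points $z_i$. All of them are folds.
\item[(B)] Let $k_i\geq b_i$ be integers such that $z_j\notin\cE_{k_i}(z_i)$ for $j\neq i$, and let $U_i$ be neighbourhoods of $z_i$. There are points $z_i^\pm\in U_i$ and a harmonic map $h$ with $\|h\|_\phi\leq1$ and only regular zeros, whose zero set is the disjoint union of all the sets $\cE_{k_i}(z_i^+)$ and $\cE_{k_i}(z_i^-)$. Moreover, $|z_i^-|<|z_i|<|z_i^+|$ whenever $\Gamma_{b_i}$ is transverse at $z_i\neq 0$ to the circle $\{|z|=|z_i|\}$.
\end{itemize}
\end{prop}

\begin{proof}
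We prove both parts at once, setting $k_i=\infty$ in case (A). We will construct admissible pairs $\gamma_k$ such that the zeros of $h_k=\im(\gamma_k\circ F_k)$ outside $F_k^{-1}(\R)$ are exactly the points of the following sets:
\begin{itemize}
\item[1)] the sets $\cE_k(z_i)$ with $b_i\leq k<k_i$, which consist of folds, with $\ker dh_k(z_i)$ tangent to $\Gamma_{b_i}$;
\item[2)] the sets $\cE_{k_i}(z_i^\pm)$ with $k_i\leq k$, which are pairwise disjoint and consist of regular zeros.
\end{itemize}
By Lemma \ref{Lem:Curves}, $F_k$ is a local diffeomorphism outside $F_k^{-1}(\R)$. So the type of a zero can be read in either of the variables $z$ and $w=F_k(z)$.

Start with $\gamma_0=(\tau w,\tau w)$, where $\tau>0$ is so small that $\|h_0\|_\phi\leq1/2$. Here $\Sigma(\gamma_0)=\emptyset$. Given $\gamma_{k-1}$, equip $\R[w]^2$ with the norm $\gamma\mapsto\|\gamma\circ F_k\|_\phi$, which is finite by (2). Apply Lemma \ref{Lem:Axis} to $\gamma_{k-1}$ with $c=c_k$ and $Y=\{\pm F_k(z_i):b_i=k\}$. This keeps the regular zeros listed in 2) at stage $k-1$ and creates no other regular zeros outside $F_k^{-1}(\R)$. The folds of the new pair include the finitely many points $F_k(z_i)$, $\overline{F_k(z_i)}$ with $b_i\leq k\leq k_i$. Remove all its other nonreal folds, one conjugate pair at a time, using Lemma \ref{Lem:Folds}.

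Next, split the folds $F_k(z_i)$ with $k_i=k$. By the assumption in (B), such a fold and its conjugate differ from $F_k(z_j)$ for all $j\neq i$. Let $z_i^\pm\in U_i$ be the preimages near $z_i$ of the two new regular zeros. They lie on opposite sides of $z_i$ on an arc tangent to $\Gamma_{b_i}$. In the transverse case we thus get $|z_i^-|<|z_i|<|z_i^+|$ by taking them close to $z_i$ and labelling them suitably. The resulting pair $\gamma_k$ satisfies 1) and 2), and $\|h_k-h_{k-1}\|_\phi$ can be made as small as we wish.

It remains to specify how small. Call a zero of $h_k$ \textit{permanent} if it is listed in 2), or if it is a point $z_i$ with $b_i\leq k$ and $k_i=\infty$. A permanent zero of $h_k$ is a permanent zero of $h_{k+1}$, and the two maps have the same 2-jet there. Let $K_k$ be the union of those balls among $B_1,\ldots,B_k$ in which all zeros of $h_k$ are permanent. The map $h_k$ has finitely many zeros $a$ in $K_k$. Near each of them $|h_k(z)|\geq \kappa|z-a|^2$, while $|h_{k+1}(z)-h_k(z)|=O(\|h_{k+1}-h_k\|_\phi\,|z-a|^2)$ by the Cauchy estimates. Hence we can require that
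\begin{equation}\label{eq:small}
\|h_{k+1}-h_k\|_\phi\leq2^{-k-2}\qquad\text{and}\qquad|h_{k+1}-h_k|\leq2^{-k-2}|h_k|\ \text{ on }K_k.
\end{equation}
Then $h_k$ converges to a harmonic map $h$ with $\|h\|_\phi\leq1$. By \eqref{eq:small} we have $K_k\subset K_{k+1}$. Since $\prod_k(1-2^{-k-2})>0$, the maps $h$ and $h_k$ have the same zeros in $K_k$. They also have the same 2-jets at these zeros.

To finish, we show that the sets $K_k$ exhaust the plane, so that the zeros of $h$ are exactly the permanent zeros of the maps $h_k$. Fix an integer $R\geq 1$. By (3), some $F_l$ takes no real value on $B_R$. For $k\geq l$, the ball $B_R$ misses $F_k^{-1}(\R)$. It also misses every $\cE_k(z_i)$ with $b_i>l$, because $\cE_k(z_i)\subset\cE_l(z_i)\subset F_l^{-1}(\R)$. Only finitely many $i$ have $b_i\leq l$. For each of them and all large $k$, either $k\geq k_i$, or $k_i=\infty$ and $\cE_k(z_i)\cap B_R\subset\{z_i\}$ by (3). Thus $B_R\subset K_k$ for large $k$.
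\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Assume that the jumps of $N$ are at most $M\geq 1$. Properties (1)--(3) are preserved if every $F_k(z)$ is replaced by $F_k(\lambda z)$. Taking $\lambda$ large, we may assume that $\Gamma_1,\ldots,\Gamma_M$ meet $B_\rho$ for every $\rho>0$ at which $N$ jumps. For such $\rho$, let $l(\rho)$ be the largest integer $l\in[0,\rho]$ for which $\Gamma_1,\ldots,\Gamma_{l+M}$ all meet $B_\rho$. If the jump at $\rho$ equals $m$, use Lemma \ref{Lem:Curves} to choose one point of modulus $\rho$ on each of the disjoint sets $\Gamma_{l(\rho)+1},\ldots,\Gamma_{l(\rho)+m}$. If $N(0)=1$, add the point $0\in\Gamma_1$. Since $l(\rho)\to\infty$ as $\rho\to\infty$, each $\Gamma_k$ receives finitely many points. Proposition \ref{prop:zeros}(A) now gives (a).

Conversely, suppose that the jumps are unbounded. Choose $1<\rho_1<\rho_2<\ldots$ tending to infinity, such that the jump at $\rho_j$ is at least $j^2$. Let $\phi(r)=(1+r)^{\nu(r)}$, where $\nu\geq0$ is continuous and nondecreasing and $\nu(2\rho_j^2)=j$. Assume that $h$ is as in (a) for this gauge. Some component $u$ of $h$ is nonconstant, and we write $u=\re f$ with $f$ entire. The entire function
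$$v_j(\theta)=\tfrac12\Big(f(\rho_je^{\ii\theta})+\overline{f(\rho_je^{\ii\bar\theta})}\Big)$$
equals $u(\rho_je^{\ii\theta})$ for real $\theta$. So it has at least $j^2$ real zeros in each period, and for large $j$ there is $\theta_j\in\R$ with $|v_j(\theta_j)|\geq1$. On the disc $\{|\theta-\theta_j|\leq\log\rho_j\}$, the Borel--Carath\'eodory inequality gives
$$|v_j|\leq\mu(f,\rho_j^2)\leq2\phi(2\rho_j^2)+3|f(0)|.$$
Counting the zeros in the concentric disc of half the radius by Jensen's formula, we obtain
$$j^2\Big\lfloor\frac{\log\rho_j}{2\pi}\Big\rfloor\log2\leq\log\big(2\phi(2\rho_j^2)+3|f(0)|\big)=O(j\log\rho_j).$$
This is false for large $j$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Regular}}\label{Sec:Regular}

\subsection{Sketch of the proof}

We obtain regular zeros in pairs, by splitting folds. Odd values of $n_j$ are handled by folds which lie on the circle between two annuli. Once a fold is split, the later copies of the two zeros can no longer be removed. If $\{n_j\}$ is unbounded, property (4) of Lemma \ref{Lem:Tower} lets us direct all these copies to annuli in which many zeros are required anyway.

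For the converse, we show that such copies are unavoidable. On a large disc, a map of very slow growth is very close to a polynomial map. If it has more zeros than B\'ezout's bound allows, it is close to a polynomial map which vanishes on a curve. Reflection in this curve carries any given number of regular zeros into at most five dyadic annuli.

\subsection{A detailed proof}

We begin with two auxiliary lemmas. The first is a polynomial version of \cite[Theorem 2.2]{PS}.

\begin{lem}\label{Lem:Factor}
Let $g:\C\to\C^2$ be a nonconstant polynomial map, and let $\xi$ be a nonisolated zero of $\im g$. Then $g=\beta\circ W$, where $\beta\in\R[w]^2$, $W\in\C[z]$ and $W(\xi)\in\R$.
\end{lem}

\begin{proof}
By L\"uroth's theorem, $g=\beta\circ W$, where $W$ is a rational function and $\beta$ maps the Riemann sphere birationally onto an irreducible curve $X$. The only pole of $g$ is $\infty$. Hence $\beta$ has a single pole, whose only preimage under $W$ is $\infty$. Moving this pole to $\infty$, we make $\beta$ and $W$ polynomial.

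The curve $X$ has infinitely many real points, so it is invariant under complex conjugation. Conjugation lifts to an antiholomorphic involution $\sigma$ of the sphere with $\beta(\sigma(w))=\overline{\beta(w)}$. Since $\sigma$ fixes $\infty$, it is the reflection in a line. After an affine change of $w$ we have $\sigma(w)=\bar w$, and then $\beta$ has real coefficients. As $\beta$ is birational, it takes real values at only finitely many nonreal points. Therefore $W(\xi)$ is a limit of real numbers.
\end{proof}

Much more precise minimum modulus estimates than the following one are proved in \cite{Hayman}.

\begin{lem}\label{Lem:Slow}
Let $f:\C\to\C^2$ be a nonconstant entire map with $\log\mu(f,r)=O((\log r)^{3/2})$. Then $f$ takes each fixed value $O(\sqrt{\log r})$ times in $B_r$. For every $K$ and all large $r$, there is $s\in[r,2r]$ such that $|f|>K$ on $\{|z|=s\}$.
\end{lem}

\begin{proof}
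It suffices to treat a nonconstant component $v$ of $f$. The first claim follows from Jensen's formula on $B_{r^2}$. For the second we may assume that $v(0)=0$. By Hadamard's theorem, $v(z)=cz^m\prod_\alpha(1-z/\alpha)$ with $m\geq1$. For $s\geq1$ this gives
$$\min_{|z|=s}\log|v(z)|\geq\log|c|+\log s+\sum_\alpha\log\big|1-s/|\alpha|\big|.$$
There is an absolute constant $C_0$ such that $\int_1^2\log|1-x\tau|\,d\tau\geq-C_0\min(1,x)$ for all $x>0$. Let $n(t)$ count the $\alpha$ in $B_t$. The average of the above sum over $s\in[r,2r]$ is at least
$$-C_0\sum_\alpha\min(1,r/|\alpha|)=-C_0\,r\int_r^\infty\frac{n(t)}{t^2}\,dt=-O(\sqrt{\log r}).$$
The term $\log s\geq\log r$ dominates, and the claim follows.
\end{proof}

\begin{prop}\label{prop:obstruction}
There is a gauge $\phi$ with the following property. Let $h:\R^2\to\R^2$ be a harmonic map with $\|h\|_\phi\leq1$ and only regular zeros, which has a zero in each annulus $\{2^{j-1}<|z|\leq2^j\}$, $j\geq2$. Then the numbers of zeros of $h$ in these annuli are unbounded.
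\end{prop}

\begin{proof}
\textit{Step 1: the gauge.} For $n\geq1$ put $R_n=2^{4n^2}$ and $L_n=16nR_n$. Let $\mathcal K_n$ be the compact set of polynomial maps $g:\C\to\C^2$ of degree at most $n$ whose coefficients have norm at most one. The function
$$\Theta_n(g)=\max_{1\leq j\leq2n^2}\ \min_{2^{2j-1}\leq|z|\leq2^{2j}}|\im g(z)|$$
is continuous on $\mathcal K_n$. By compactness there is $0<\theta_n\leq1/n$ such that every $g\in\mathcal K_n$ with $\Theta_n(g)\leq\theta_n$ is within $1/n$, uniformly on $B_{L_n}$, of an element of $\Theta_n^{-1}(0)$.

If $\Theta_n(g)=0$, then $\im g$ has $2n^2$ distinct zeros in $B_{R_n}$. A subset of $\R^2$ defined by polynomial equations of degree at most $n$ has at most $n(2n-1)$ connected components \cite[Theorem 2]{Milnor}. So one of these zeros is not isolated.

Choose $\eta_s\in(0,1]$ for $s\geq1$ such that $\eta_sL_n^s\leq2^{-s}\theta_n$ whenever $n<s$. Choose an increasing sequence $t_s\geq\max(e^{s^2},2^s/\eta_s)$. Let $\phi(r)=(1+r)^{\nu(r)}$, where $\nu\geq0$ is continuous and nondecreasing and $\nu(t_s)=s-1$. Then $\phi$ is a gauge and $\nu(r)\leq\sqrt{\log r}$ for $r\geq1$.

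\textit{Step 2: polynomial approximation.} Let $h$ be as in the statement. Write $h=\im f$, where $f=\sum_sf_sz^s:\C\to\C^2$ is entire and $f_0=\ii h(0)$. By the Borel--Carath\'eodory inequality, Lemma \ref{Lem:Slow} applies to $f$. We have $|f_0|\leq1$, and for $s\geq1$ the Fourier expansion of $h$ on the circle of radius $t_s$ gives
$$|f_s|\leq2\phi(t_s)t_s^{-s}\leq2^s/t_s\leq\eta_s.$$
So the Taylor polynomial of $f$ of degree $n$ lies in $\mathcal K_n$ and is within $\theta_n$ of $f$ on $B_{L_n}$. Since $h$ has a zero in each annulus, $\Theta_n$ is at most $\theta_n$ at this polynomial. By Step 1 and Lemma \ref{Lem:Factor}, for all large $n$ there are $\beta_n\in\R[w]^2$, a nonconstant polynomial $W_n$ of degree at most $n$, and $\xi_n\in B_{R_n}$, such that
\begin{equation}\label{eq:approx}
g_n=\beta_n\circ W_n\ \text{ satisfies }\ |f-g_n|\leq2/n\ \text{ on }B_{L_n},\qquad W_n(\xi_n)\in\R.
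\end{equation}

\textit{Step 3: a mirror image of the origin.} For each $R$ and all large $n$, the function $\im W_n$ has no zeros in $B_R$. Otherwise, by the maximum principle, for infinitely many $n$ it would have a zero on every circle $\{|z|=\rho\}$ with $\rho\geq R$. The same would hold for $\im g_n$ and, in the limit, for $h$. But $h$ has only countably many zeros.

In particular, for large $n$ we can define the polynomial
$$V=\frac{W_n-\overline{W_n(0)}}{2\ii\,\im W_n(0)}.$$
It satisfies $V(0)=1$ and $\re V(\xi_n)=1/2$. If all its roots had modulus greater than $4nR_n$, we would get $|V(\xi_n)-1|\leq(1+\frac1{4n})^n-1<1/2$. Hence there is a point $z_n$ with
$$W_n(z_n)=\overline{W_n(0)},\qquad|z_n|\leq4nR_n=L_n/4.$$
As $\im W_n$ changes sign on the segment $[0,z_n]$, we have $|z_n|\to\infty$.

\textit{Step 4: reflecting the zeros.} The map $h$ has at least $\log_2r-2$ zeros in $B_r$. By Lemma \ref{Lem:Slow}, $f$ therefore takes infinitely many values on $h^{-1}(0)$. Fix $m$ and choose zeros $a_1,\ldots,a_m$ of $h$ with distinct values $f(a_i)$. These zeros are regular, and $g_n\to f$ locally uniformly with all derivatives. So there are small open discs $\Delta_i$ about $a_i$ and $\tau>0$ such that, for all large $n$:
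\begin{itemize}
\item the sets $g_n(\Delta_i)$ are pairwise disjoint;
\item $\im g_n$ is injective on $\Delta_i$ and has a zero there;
\item $|\im g_n|\geq\tau$ on $\partial\Delta_i$.
\end{itemize}
Fix an open disc $\Delta=\{|z|<R\}$ containing all $\Delta_i$. Let $U$ be the connected component of $\{z:\overline{W_n(z)}\in W_n(\Delta)\}$ which contains $z_n$. A nonconstant polynomial is proper and open, so $z\mapsto\overline{W_n(z)}$ maps $U$ properly onto $W_n(\Delta)$.

Since $\beta_n$ is real, the values of $g_n$ on $U$ are conjugate to its values on $\Delta$. By \eqref{eq:approx}, for large $n$ we get $|f|\leq K=\mu(f,R)+1$ on $U\cap B_{L_n}$. Lemma \ref{Lem:Slow} provides two circles, with radii in $[|z_n|/4,|z_n|/2]$ and in $[2|z_n|,4|z_n|]$, on which $|f|>K$. They lie in $B_{L_n}$, so $U$ misses them. As $U$ is connected,
\begin{equation}\label{eq:U}
U\subset\{|z_n|/4<|z|<4|z_n|\}\subset B_{L_n}.
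\end{equation}

The open sets $U_i=\{z\in U:\overline{W_n(z)}\in W_n(\Delta_i)\}$ are nonempty and pairwise disjoint. The polynomial $W_n$ is injective on $\Delta_i$ because $\im g_n$ is. Hence
$$\sigma_i(z)=(W_n|_{\Delta_i})^{-1}\big(\overline{W_n(z)}\big)$$
is a proper antiholomorphic map $U_i\to\Delta_i$, and so has nonzero degree. On $U_i$ we have $\im g_n=-(\im g_n)\circ\sigma_i$. It follows that $|\im g_n|\geq\tau$ on $\partial U_i$, and that the degree of $\im g_n$ on $U_i$ over the value $0$ is nonzero. If $2/n<\tau$, then by \eqref{eq:approx} and \eqref{eq:U} the map $h$ has the same degree, so it has a zero in each $U_i$. By \eqref{eq:U}, these $m$ zeros lie in at most five dyadic annuli. Since $m$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Regular}]
Proposition \ref{prop:obstruction} shows that (a) implies (b). Assume (b), and apply Lemma \ref{Lem:Tower} with $\mathcal R_k=\{2^j:n_j\geq2^{k+2}\}$. By Sard's theorem, there is $\lambda\in(0.8,1)$ such that all circles $C_j=\{|z|=\lambda2^j\}$, $j\geq1$, are transverse to all $\Gamma_k$. Let $\Omega_1$ be the open disc bounded by $C_1$, and for $j\geq2$ let $\Omega_j$ be the open annulus between $C_{j-1}$ and $C_j$. If $r_l=2^j$, then $\cA_l\subset\Omega_j$.

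Let $e_j\in\{0,1\}$ be the parity of $n_1+\cdots+n_j$, with $e_0=0$, and put
$$m_j=\frac{n_j-e_{j-1}-e_j}{2}.$$
This is an integer, and it is nonnegative because $n_j\geq1$. If $r_l=2^j$, then $m_j\geq2^l$. Let $b(j)$ be the largest $b\leq j$ such that $\Gamma_b$ meets $B_{\lambda2^{j-1}}$. It exists because $0\in\Gamma_1$, and $b(j)\to\infty$.

We choose points $z_i$ and distinct integers $k_i$ in steps $j=1,2,\ldots$, finitely many at each step. At step $j$, if $2^j=r_l$ for some $l$, put
$$m_j'=\sum_{i:\,k_i\leq l}2^{l-k_i},$$
where the sum runs over the points already chosen. Since the $k_i$ are distinct and positive, $m_j'<2^l\leq m_j$. If there is no such $l$, put $m_j'=0$. Using Lemma \ref{Lem:Curves}, choose $m_j-m_j'$ points in $\Gamma_{b(j)}\cap\Omega_j$ and $e_j$ points in $\Gamma_{b(j)}\cap C_j$, all outside the sets $\cE_{k_i}(z_i)$ of the earlier points. This is possible because, by (4), those sets miss $C_j$ and have finitely many points in $\Omega_j$. To the new points assign distinct unused integers $k_i\geq b(j)$, so large that the conclusion of (4) holds for $R=2^j$ and $k=k_i$.

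For a point $z_i$ chosen at step $j$ we have $\cE_{k_i}(z_i)\cap B_{2^j}=\{z_i\}$. Together with the way later points are chosen, this gives the hypothesis of Proposition \ref{prop:zeros}(B). We also have $2^j<r_{k_i}$. Hence every point with $k_i\leq l$ is chosen before the step at which $\cA_l$ is treated, and is included in the corresponding sum above.

Apply Proposition \ref{prop:zeros}(B). For a point $z_i\in\Omega_j$ take $U_i=\Omega_j$, and for a point $z_i\in C_j$ take $U_i=\{\lambda2^{j-1}<|z|<2^j\}$. We count the zeros of the resulting map $h$. Each $z_i\in\Omega_j$ gives two zeros $z_i^\pm\in\Omega_j$. Each $z_i\in C_j$ gives one zero in $\Omega_j$ and one in $\Omega_{j+1}$. By (4), applied to the points $z_i^\pm$, all remaining zeros lie in the annuli $\cA_l$, and exactly $2m_j'$ of them are in $\Omega_j$. So $h$ has no zeros on the circles $C_j$, and it has exactly
$$2(m_j-m_j')+e_{j-1}+e_j+2m_j'=n_j$$
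zeros in $\Omega_j$, all regular. Since $\lambda<1$, the map $h(\lambda z)$ satisfies (a).
\end{proof}

\section{Proof of Corollary \ref{Coro:Optimal}}

\begin{proof}[Proof of Corollary \ref{Coro:Optimal}]
If $\phi$ is a gauge, apply Theorem \ref{Thm:Regular} to the unbounded sequence $\{n_i+i\}$. If $\phi$ is not a gauge, then $\liminf_{r\to\infty}\phi(r)/r^n<\infty$ for some $n$. By the Cauchy estimates, every harmonic map with $\mu(h,r)=O(\phi(r))$ is then a polynomial map. Its zero set is real algebraic, so it has only finitely many isolated points.
\end{proof}

\end{document}
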